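\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\fd}{\dim_{\mathrm{F}}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp exceptional set estimates]{Sharp exceptional set estimates for orthogonal projections via the Fourier spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

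\begin{abstract}
Fraser and de Orellana proved that the $k$-planes onto which a Borel set $X\subseteq\R^d$ projects with Hausdorff dimension less than $u$ form a set of codimension at least $D=(\fs X-u)/\theta$, where $\fs X$ is the Fourier spectrum. We show that, in the non-trivial range $0\leq D<d-k$, the codimension is at least
\[
D+(k-1)\min\{\lfloor D\rfloor+1,\ 1/\theta-1\}.
\]
For small $\theta$ this is roughly $k$ times larger. It is best possible whenever $u\geq2$ and $1/\theta$ is an integer greater than $D+1$. We also answer their question about the continuity of the dimension of the exceptional set at the Fourier dimension. For all $d$ and $k$, continuity holds if the spectrum has slope at least $d-k$ at $\theta=0$, and no smaller slope is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Marstrand and Mattila, almost every orthogonal projection of a Borel set $X\subseteq\R^d$ onto a $k$-plane has Hausdorff dimension $\min\{k,\hd X\}$. A central problem is to find how many planes can give a dimension below a prescribed value $u$. Fourier decay is an obstruction to such planes, and Salem sets have none at all.

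Fraser and de Orellana \cite{FdO24} made this obstruction quantitative using the Fourier spectrum $\fs X$. They showed that the exceptional planes have codimension at least $D=(\fs X-u)/\theta$ in the Grassmannian. They also raised two problems. The first is to find sharp estimates in terms of the Fourier spectrum. The second is to decide how fast the spectrum must grow at $\theta=0$ to prevent the dimension of the exceptional set from jumping at $u=\fd X$. We solve the first problem in a large range of parameters, and the second completely.

In Theorem~\ref{thm:main} we prove an estimate which is strictly stronger than that of \cite{FdO24} for all $k\geq2$ and $\theta<1$. Writing $j=\lfloor D\rfloor+1$, for $\theta\leq1/(j+1)$ it reads
\begin{equation}\label{eq:intro}
\hd\{V\in G(d,k):\hd P_V(X)<u\}\leq k(d-k-j)+j-D.
\end{equation}
In Theorem~\ref{thm:sharp} we show that \eqref{eq:intro} is always within $1$ of the optimal bound. For $u\geq2$ it is within $\theta$, and it is exactly optimal if in addition $1/\theta$ is an integer. These values of $\theta$ are the ones which measure the smoothness of convolution powers. For instance, if $d=6$, $k=3$, $u=2$, $\theta=1/4$ and $D=5/2$, then \cite{FdO24} gives $13/2$, whereas the optimal bound is $1/2$. We do not determine the exact answer for $u<2$ or for general $\theta$; see Question~\ref{ques}.

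The second problem is settled in Theorem~\ref{thm:cont}, where we show that the critical slope is $d-k$. The main work there is an example, built in Section~\ref{sec:example} from quadratic phases. In particular, a positive slope does not guarantee continuity, even in the plane.

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$ for a constant depending only on the fixed parameters, and we use subscripts to stress a dependence. The set $\M(X)$ consists of the non-zero finite Borel measures with compact support in $X$. Throughout, $1\leq k<d$ and $n=d-k$. For $V\in G(d,k)$, the orthogonal projection onto $V$ is $P_V$, and $\mu_V$ is the image of $\mu$ under $P_V$. The Hausdorff dimension of a measure is the infimum of the dimensions of Borel sets of positive measure. We write $\mathcal L^i$ for Lebesgue measure, $\mathcal H^t_\infty$ for Hausdorff content, $\|A\|$ for the operator norm of a matrix, and $e(x)=e^{2\pi ix}$.

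\section{Preliminaries}

\subsection{Hausdorff dimension and exceptional sets}
Extending work of Falconer, Peres and Schlag \cite{PS00} proved that for Borel sets $X\subseteq\R^d$ and $u\leq k$,
\[
\hd\{V\in G(d,k):\hd P_V(X)<u\}\leq\max\{0,k(d-k)+u-\hd X\}.
\]
The sharp estimate in terms of $\hd X$ was found in the plane by Ren and Wang \cite{RW23}, and for $k\in\{1,d-1\}$ by Cholak, Cs\"ornyei, Lutz, Lutz, Mayordomo and Stull \cite{CCL+24}. For other $k$ see \cite{CCL+24,Gan23a,Gan24}.

\subsection{Fourier spectrum}
For $\mu\in\M(\R^d)$ and $\theta\in(0,1]$ put
\[
\J_{s,\theta}(\mu)=\Big(\int_{\R^d}|\widehat\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi\Big)^\theta,
\qquad
\J_{s,0}(\mu)=\sup_\xi|\widehat\mu(\xi)|^2|\xi|^s.
\]
The \emph{Fourier spectrum}, introduced by Fraser \cite{Fra22}, is
\[
\fs\mu=\sup\{s:\J_{s,\theta}(\mu)<\infty\},\qquad
\fs X=\sup_{\mu\in\M(X)}\min\{d,\fs\mu\}.
\]
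For sets it equals $\fd X$ at $\theta=0$ and $\hd X$ at $\theta=1$. For measures it is non-decreasing and concave on $[0,1]$ \cite[Theorem~1.1]{Fra22}. Taking the product of a measure on $X$ with a smooth density shows that
\begin{equation}\label{eq:product}
\fs(X\times[0,1]^i)\geq\fs X+i\theta.
\end{equation}

Suppose that $\fs X\geq s$, where $\theta\in(0,1]$, and let $0<u\leq k$ and $D=(s-u)/\theta$. The estimate of Fraser and de Orellana \cite[Corollary~6.1]{FdO24} is
\begin{equation}\label{eq:FdO}
\hd\{V\in G(d,k):\hd P_V(X)<u\}\leq\max\{0,k(d-k)-D\};
\end{equation}
see \cite{FR25} for a finite field analogue. The exceptional set is empty if $D\geq d-k$ or $u\leq\fd X$ \cite[Proposition~4.3]{FdO24}. If $D<0$, then every plane is exceptional for a Salem set of dimension $s$. Thus the range of interest is $0\leq D<d-k$. We will also use that
\begin{equation}\label{eq:generic}
\fs P_V(X)\geq\min\{k,\fs X\}\quad\text{for almost all }V\in G(d,k),
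\end{equation}
which is \cite[Theorem~4.1]{FdO24}.

\subsection{Auxiliary results}\label{sec:aux}
The following facts are needed only for the examples.

\begin{enumerate}
\item[(F1)] There are compact Salem sets in $\R^b$ of every dimension in $(0,b)$ \cite{Kah85}.
\item[(F2)] The Marstrand--Mattila theorem holds for analytic sets. Also, if the fibres of $E\subseteq\R^a\times\R^b$ over a set of positive $\mathcal L^a$ measure have dimension at least $\beta$, then $\hd E\geq a+\beta$. See \cite{Mat95}.
\item[(F3)] (Mass transference principle \cite{BV06}.) Let $0<\beta<b$ and $r_i\to0$. If $\limsup B(x_i,r_i^{\beta/b})$ has full measure in $[0,1]^b$, then $\limsup B(x_i,r_i)$ has Hausdorff dimension at least $\beta$.
\item[(F4)] The number of lattices $\Lambda=E\cap\Z^r$, with $E$ a non-zero rational subspace of $\R^r$ and $\det\Lambda\leq T$, is $\lesssim T^r$ \cite{Sch68}. If a symmetric convex body $K\subseteq E$ contains a spanning set of points of $\Lambda$, then $\#(K\cap\Lambda)\lesssim\operatorname{vol}(K)/\det\Lambda$ \cite{Bli21}.
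\end{enumerate}

\section{Exceptional set estimates in higher rank}\label{sec:upper}

The following is our main estimate.

\begin{thm}\label{thm:main}
Let $\theta\in(0,1]$ and $0<u\leq k$, and suppose that $D=(s-u)/\theta$ lies in $[0,d-k)$. Put $j=\lfloor D\rfloor+1$ and $\ell=\lceil u\rceil-1$. If $X\subseteq\R^d$ is a Borel set with $\fs X\geq s$, then
\begin{multline}\label{eq:main}
\hd\{V\in G(d,k):\hd P_V(X)<u\}\\
\leq k(d-k)-D-(k-1)j+\ell\max\{0,j+1-1/\theta\}.
\end{multline}
The same bound holds for $\hd\{V:\hd\mu_V<u\}$ if $\mu\in\M(\R^d)$ and $\fs\mu\geq s$.
\end{thm}

Since $\ell\leq k-1$, this implies the estimate in the abstract.

An exceptional plane contains many frequencies at which $\widehat\mu$ is large, and the Fourier spectrum limits the total supply of such frequencies. We must therefore count the planes which have a large intersection with a small set. The staircase shape of \eqref{eq:intro} is familiar from the theorems of Zahl \cite{Zah22} and Gan \cite{Gan23b} on unions of lines and planes, which rest on multilinear Kakeya and Brascamp--Lieb inequalities. Our argument is different. We write a plane as the graph of a matrix and count its rows one at a time, gaining $k-1$ from each of $j$ rows by Plancherel's theorem. Induction on coordinates is used over prime fields in \cite{Gan24}. In Euclidean space the difficulty is to make all the rows gain at the same scale. We arrange this by choosing the scale extremally and the coordinates at random.

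\subsection{Counting planes at one scale}
Let $\sigma$ be normalised surface measure on $S^{k-1}$. Fix $\varphi\in C_c^\infty(-1,1)$ with $|1-\widehat\varphi(\tau)|\lesssim\min\{1,|\tau|^k\}$, and let $\varphi_\rho=\rho^{-1}\varphi(\cdot/\rho)$. For a bounded Borel function $f$ of compact support on $S^{k-1}\times\R$, set
\[
T_\rho f(a)=\int(f-f*\varphi_\rho)(\omega,a\cdot\omega)\,d\sigma(\omega),\qquad a\in\R^k,
\]
where the convolution is in the second variable. The first lemma is the classical smoothing estimate for the Radon transform.

\begin{lma}\label{lma:radon}
For all $\rho>0$ we have $\|T_\rho f\|_2^2\lesssim\rho^{k-1}\|f\|_2^2$.
\end{lma}
\begin{proof}
Let $\psi\in C_c^\infty(\R^k)$. Its image under $a\mapsto a\cdot\omega$ has Fourier transform $\tau\mapsto\widehat\psi(\tau\omega)$. By Plancherel and Cauchy--Schwarz,
\[
\Big|\int T_\rho f\,\overline\psi\Big|^2
\lesssim\|f\|_2^2\iint|\rho\tau|^{k-1}|\widehat\psi(\tau\omega)|^2\,d\tau\,d\sigma(\omega)
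\lesssim\rho^{k-1}\|f\|_2^2\|\psi\|_2^2.\qedhere
\]
\end{proof}

Let $Z=S^{k-1}\times\R^n\subseteq\R^d$, and write $|S|=(\sigma\times\mathcal L^n)(S)$ for $S\subseteq Z$. The graph $V_A$ of an $n\times k$ matrix $A$ meets $Z$ in the points $(\omega,A\omega)$.

\begin{lma}\label{lma:count}
Let $1\leq j\leq n$ be an integer, $j-1<D\leq j$, $\delta,\lambda>0$ and $K\geq1$. Let $S\subseteq Z$ be a bounded Borel set and put
\[
G_A(z)=\sigma\{\omega:(\omega,A\omega+z)\in S\},\qquad z\in\R^n.
\]
Suppose that $\mathcal A$ is a Borel set of matrices of norm at most $2$, and that each $A\in\mathcal A$ satisfies
\begin{enumerate}
\item[(i)] $\sigma\{\omega:(\omega,A\omega+z)\in S\text{ for all }|z|\leq\delta\}\geq\lambda$,
\item[(ii)] $\tau^{-n}\int_{|z|\leq\tau}G_A(z)\,dz\leq K\lambda\min\{1,(\delta/\tau)^D\}$ for all $\tau>0$.
\end{enumerate}
Then, for some $C=C(d,D)$,
\[
\mathcal L^{kn}(\mathcal A)\lesssim K^C\delta^{(k-1)j}\lambda^{-j-1}|S|.
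\]
\end{lma}
\begin{proof}
Fix $\eta\in(j-D,1)$ and let $\rho=\delta(C_1K)^{1/(1-\eta)}$, with $C_1$ a large constant. We regard $\R^i$ as the span of the first $i$ coordinates of $\R^n$.

\textbf{Choosing coordinates:} By (ii), the mean $\overline G_A(\tau)$ of $G_A$ over the sphere of radius $\tau$ satisfies
\[
\int_{\tau/2}^\tau\overline G_A\lesssim K\lambda\tau\min\{1,(\delta/\tau)^D\}.
\]
The proportion of the sphere $|z|=\tau$ in $\R^i$ on which $|z_i|\leq\rho$ is $\lesssim(\rho/\tau)^\eta$. Let $O\in O(n)$ be Haar distributed. Summing over dyadic $\tau$ gives
\begin{align}
\E\int_{\R^i}G_A(Oz)\,dz&\lesssim K\lambda\delta^i&&(1\leq i<j),\label{eq:slice}\\
\E\int_{z\in\R^i,\ |z_i|\leq\rho}G_A(Oz)\,dz&\lesssim K\lambda\rho^\eta\delta^{i-\eta}&&(1\leq i\leq j).\label{eq:slab}
\end{align}
The sums converge because $0<i<D$ in the first case and $0<i-\eta<D$ in the second. By Markov's inequality and Fubini's theorem, there is one $O$ for which all these bounds hold, without the expectation, on a subset of $\mathcal A$ of at least half the measure. We pass to this subset and rotate $\R^n$ so that $O$ is the identity.

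\textbf{Counting rows:} Let $a_1,\dots,a_n$ be the rows of $A$. For $1\leq i\leq j$ define, on $S^{k-1}\times\R$,
\[
g_i(\omega,y)=\delta^{1-i}\mathcal L^{i-1}\{w\in\R^{i-1}:(\omega,w,y,a_{i+1}\cdot\omega,\dots,a_n\cdot\omega)\in S\},
\]
so that $g_1$ is an indicator function, and put $f_i=\min\{1,g_i\}$. These functions depend only on $a_{i+1},\dots,a_n$, and $\|f_i\|_2^2\leq\int g_i$.

Let $A\in\mathcal A$. By (i), $\int f_i(\omega,a_i\cdot\omega)\,d\sigma\gtrsim\lambda$. On the other hand, \eqref{eq:slab} gives
\[
\int|f_i*\varphi_\rho|(\omega,a_i\cdot\omega)\,d\sigma
\lesssim\frac{\delta^{1-i}}{\rho}\int_{z\in\R^i,\ |z_i|\leq\rho}G_A(z)\,dz
\lesssim K\lambda(\delta/\rho)^{1-\eta}=\frac\lambda{C_1}.
\]
Hence $|T_\rho f_i(a_i)|\gtrsim\lambda$ if $C_1$ is large. By Lemma~\ref{lma:radon}, once $a_{i+1},\dots,a_n$ are given, this confines $a_i$ to a set of measure
\[
\lesssim\lambda^{-2}\rho^{k-1}\int g_i.
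\]
If $i<j$ and the given rows belong to some $A\in\mathcal A$, then \eqref{eq:slice} shows that
\[
\int g_i=\delta^{1-i}\int_{\R^i}G_A\lesssim K\lambda\delta.
\]
For $i=j$, the integral of $\int g_j$ over $|a_{j+1}|,\dots,|a_n|\leq2$ is $\lesssim\delta^{1-j}|S|$. This is because, for each $\omega$, the map $a\mapsto a\cdot\omega$ sends Lebesgue measure on the ball to a measure with bounded density. Integrating in $a_1,a_2,\dots,a_n$ in turn, we obtain
\[
\mathcal L^{kn}(\mathcal A)\lesssim(K\delta\lambda^{-1}\rho^{k-1})^{j-1}\lambda^{-2}\rho^{k-1}\delta^{1-j}|S|
=K^{j-1}\rho^{(k-1)j}\lambda^{-j-1}|S|.\qedhere
\]
\end{proof}

\subsection{Choosing the scale}
For the next two results, fix integers $1\leq j\leq n$ and $0\leq\ell<k$, and real numbers $D\in(j-1,j]$ and $q\geq1$. Put
\begin{equation}\label{eq:t}
t=kn-D-(k-1)j+\ell\max\{0,j+1-q\}.
\end{equation}
Given integers $N\geq1$ and $m\geq3$, let
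\[
L=2^m,\qquad\delta=L^{-N},\qquad\Sigma=\{1,L^{-1},\dots,L^{-N}\}.
\]

Let $\mathcal Q$ be a non-empty family of dyadic $\delta$-cubes in $\R^d$, each meeting the set $Z_0=\{(\omega,y)\in Z:|y|\leq1\}$. For $r\in\Sigma$, let $N_r$ be the number of dyadic $r$-cubes which contain a member of $\mathcal Q$. We call $\mathcal Q$ \emph{uniform} if, for each $r\in\Sigma$, these cubes all contain the same number of members up to a factor $2^N$.

As is standard, any family splits into $\lesssim_Nm^N$ uniform ones. To do this, work from the finest scale to the coarsest, and at each step sort the cubes of each current family by the dyadic size of their number of children in that family.

To a uniform family we associate
\[
S=Z_0\cap\bigcup\mathcal Q,\qquad v_r=r^{d-1}N_r,\qquad
\lambda_r(A)=\sigma\{\omega:\dist((\omega,A\omega),S)\leq r\}.
\]

\begin{lma}\label{lma:scale}
Let $\mathcal Q$ be uniform and $M>1$. Let $\mathcal B$ be the set of $A$ with $\|A\|\leq1$ such that
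\[
\delta^D\lambda_\delta(A)^q\geq Mv_\delta
\qquad\text{and}\qquad
\lambda_r(A)\geq r^\ell/L\quad\text{for all }r\in\Sigma.
\]
Then $\mathcal H^t_\infty(\mathcal B)\lesssim_NL^C/M$, where $C$ does not depend on $N$.
\end{lma}
\begin{proof}
Assign to $A\in\mathcal B$ a scale $r\in\Sigma$ which maximises $r^D\lambda_r(A)^q/v_r$, and a dyadic number $\lambda$ with $\lambda\leq\lambda_r(A)<2\lambda$. There are $\lesssim_N\log L$ pairs $(r,\lambda)$, so we may assume that all of $\mathcal B$ has the same pair.

The maximum is at least $M>1$, while the value at scale $1$ is at most $1$. Hence
\begin{equation}\label{eq:max1}
r\leq1/L\qquad\text{and}\qquad v_r\lesssim M^{-1}r^D\lambda^q.
\end{equation}
For $\rho\in\Sigma$ with $\rho\geq r$ we have $\lambda_\rho\geq\lambda_r$. Since $q\geq1$, maximality gives
\begin{equation}\label{eq:max2}
\frac{\lambda_\rho(A)}{\lambda_r(A)}\leq\Big(\frac r\rho\Big)^D\frac{v_\rho}{v_r}.
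\end{equation}

Let $S'=\{z\in Z:\dist(z,S)\leq3r\}$, and let $\mathcal A$ be the open $r$-neighbourhood of $\mathcal B$. Then $|S'|\lesssim v_r$. By uniformity, if $B$ is a ball of radius $\rho\in\Sigma$ with $\rho\geq r$, then
\begin{equation}\label{eq:ball}
|S'\cap B|\lesssim_Nr^{d-1}N_r/N_\rho=\rho^{d-1}v_r/v_\rho.
\end{equation}

We claim that Lemma~\ref{lma:count} applies to $S'$ and $\mathcal A$ at scale $r$, with $K\lesssim_NL^d$. Take $A'\in\mathcal A$ and $A\in\mathcal B$ with $\|A-A'\|<r$. Condition (i) follows from $\lambda_r(A)\geq\lambda$. For (ii) there are three ranges.

\textbf{Small radii, $\tau\leq r$:} If $|z|\leq r$ and $(\omega,A'\omega+z)\in S'$, then $(\omega,A\omega)$ is within $5r\leq Lr$ of $S$. Since $v_{Lr}\leq L^{d-1}v_r$, \eqref{eq:max2} gives $G_{A'}(z)\leq\lambda_{Lr}(A)\lesssim L^d\lambda$.

\textbf{Intermediate radii, $r<\tau\leq1/10$:} Let $\rho$ be the smallest member of $\Sigma$ with $\rho\geq10\tau$. We must estimate the measure of
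\[
W=\{(\omega,y)\in S':|y-A'\omega|\leq\tau\}.
\]
If $(\omega,y)\in W$, then $(\omega,A\omega)$ is within $5\tau\leq\rho/2$ of $S$. Choose a maximal $\rho/4$-separated set of such $\omega$. The open caps of radius $\rho/8$ about its points are disjoint, and they lie in the set measured by $\lambda_\rho(A)$. So there are $\lesssim\lambda_\rho(A)\rho^{1-k}$ points, and $W$ is covered by that many balls of radius $\rho$. By \eqref{eq:ball} and \eqref{eq:max2},
\[
|W|\lesssim_N\rho^n\lambda_\rho(A)v_r/v_\rho\lesssim\rho^n\lambda(r/\rho)^D\lesssim L^n\tau^n\lambda(r/\tau)^D.
\]

\textbf{Large radii, $\tau>\max\{r,1/10\}$:} By \eqref{eq:max1}, $\int G_{A'}=|S'|\lesssim r^D\lambda$. This suffices because $D\leq n$.

The claim follows. By Lemma~\ref{lma:count} and \eqref{eq:max1}, the number of $r$-balls needed to cover $\mathcal B$ is
\[
\lesssim r^{-kn}\mathcal L^{kn}(\mathcal A)\lesssim_NL^CM^{-1}r^{-kn+(k-1)j+D}\lambda^{q-j-1}.
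\]
Since $r^\ell/(2L)\leq\lambda\leq1$, this is $\lesssim_NL^{C+j}M^{-1}r^{-t}$.
\end{proof}

\subsection{From Fourier decay to projections}
The lower bound on $\lambda_r(A)$ in Lemma~\ref{lma:scale} will come from the fact that every subspace of an exceptional plane also receives a small projection.

\begin{prop}\label{prop:fourier}
Let $\mu\in\M(\R^d)$, $p\geq1$ and $u,\eps>0$, and suppose that
\begin{equation}\label{eq:hyp}
\int|\widehat\mu(\xi)|^{pq}(1+|\xi|)^{uq+D+\eps-d}\,d\xi<\infty.
\end{equation}
Let $\mathcal E$ be the set of $V\in G(d,k)$ such that
\[
\int_U|\widehat\mu(\xi)|^p|\xi|^{u-\ell-1}\,d\xi=\infty
\]
for every $(\ell+1)$-dimensional subspace $U\subseteq V$. Then $\hd\mathcal E\leq t$, with $t$ as in \eqref{eq:t}.
\end{prop}
\begin{proof}
We may assume that $\mu$ is a probability measure. Finitely many rotations of $\{V_A:\|A\|\leq1\}$ cover $G(d,k)$, so we consider only these planes. Fix $N$ so large that $L^C\leq\delta^{-\eps/2}$ in Lemma~\ref{lma:scale}. Constants may now depend on $N$.

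For large $m$, let $R=1/\delta=2^{mN}$ and define
\[
h_m(z)=\frac1R\int_{2^{-N}R}^R|\widehat\mu(\tau z)|^p\,d\tau,\qquad
H(Q)=\sup_{Q\cap Z_0}h_m\leq1,
\]
where $Q$ runs over the dyadic $\delta$-cubes meeting $Z_0$. We first show that
\begin{equation}\label{eq:Hq}
\delta^{d-1}\sum_QH(Q)^q\lesssim\delta^{uq+D+\eps}.
\end{equation}
Since $\mu$ has compact support, $\widehat\mu$ is its own convolution with a Schwartz function. By H\"older's inequality, for any large $B$,
\[
|\widehat\mu|^{pq}\lesssim W:=(1+|\cdot|)^{-B}*|\widehat\mu|^{pq}.
\]
The function $W$ has comparable values at points a bounded distance apart. If $B$ is large enough, it is integrable against the weight in \eqref{eq:hyp}. Pick $z_Q\in Q\cap Z_0$, and let $T_Q$ be the $1$-neighbourhood of $\{\tau z_Q:2^{-N}R\leq\tau\leq R\}$. Jensen's inequality gives $H(Q)^q\lesssim R^{-1}\int_{T_Q}W$. The tubes $T_Q$ have bounded overlap, and $|\xi|$ is comparable to $R$ on them. This proves \eqref{eq:Hq}.

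Discard the cubes with $H(Q)<\delta^{u+1}$. Sort the rest according to the dyadic $\alpha$ with $\alpha/2<H(Q)\leq\alpha$, and split each class into uniform families. This produces $J\lesssim m^{N+1}$ families, and by \eqref{eq:Hq} each satisfies
\begin{equation}\label{eq:vdelta}
v_\delta\lesssim\alpha^{-q}\delta^{uq+D+\eps}.
\end{equation}

Now let $V_A\in\mathcal E$. For $U\in G(k,\ell+1)$, let $\sigma_U$ be normalised measure on the unit sphere of $U$. Polar coordinates show that, for every $U$,
\[
\sum_m2^{mNu}\int h_m(\omega,A\omega)\,d\sigma_U(\omega)=\infty.
\]
So for every $U$ the $m$th term exceeds $m^{-2}$ infinitely often. By the Borel--Cantelli lemma, there are infinitely many $m$ for which this happens on a set of $U$ of invariant probability at least $m^{-2}$. For such an $m$, if it is large, the pigeonhole principle gives one of our families and a set of $U$ of measure at least $(m^2J)^{-1}$ on which
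\[
\sigma_U\{\omega:(\omega,A\omega)\in S\}\geq\frac{\delta^u}{2\alpha m^2J}.
\]

We use this in two ways, recalling that $\sigma$ is the average of the $\sigma_U$. First, $\lambda_\delta(A)\gtrsim\alpha^{-1}\delta^u(m^2J)^{-2}$. Together with \eqref{eq:vdelta}, this gives
\[
\delta^D\lambda_\delta(A)^q\geq\delta^{-3\eps/4}v_\delta
\]
for large $m$. Second, each of these $U$ contains some $\omega$ with $(\omega,A\omega)\in S$, and the cap of radius $r/2$ about $\omega$ has $\sigma_U$ measure $\gtrsim r^\ell$. Thus $\lambda_r(A)\gtrsim r^\ell(m^2J)^{-1}$, and so $\lambda_r(A)\geq r^\ell/L$ for all $r\in\Sigma$ when $m$ is large.

Therefore, for infinitely many $m$, the matrix $A$ lies in one of $J$ sets to which Lemma~\ref{lma:scale} applies with $M=\delta^{-3\eps/4}$. The union of these sets has $\mathcal H^t_\infty$ content $\lesssim J\delta^{\eps/4}$. This is summable in $m$, so $\hd\mathcal E\leq t$.
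\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By countable stability, it is enough to bound the set of $V$ for which the projection has dimension less than $u'$, for a fixed $u'\in(\ell,u)$. Choose $s'<s$ and $D'\in(D,j)$ with $D'<(s'-u')/\theta$. In the statement for sets, choose $\mu\in\M(X)$ with $\J_{s',\theta}(\mu)<\infty$. In the statement for measures, this energy is finite by assumption. In both cases \eqref{eq:hyp} holds with $p=2$, $q=1/\theta$, and $u',D'$ in place of $u,D$.

If $\hd P_V(X)<u'$, then $\hd\mu_V<u'$. In that case $\hd\mu_U<u'$ for every subspace $U\subseteq V$, so $\mu_U$ has infinite $u'$-energy. When $\dim U=\ell+1>u'$, this energy is a constant multiple of $\int_U|\widehat\mu(\xi)|^2|\xi|^{u'-\ell-1}\,d\xi$. Proposition~\ref{prop:fourier} now gives \eqref{eq:main}, since $D'>D$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Define the optimal bound
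\[
\mathcal T(\theta,s,u)=\sup_X\ \hd\{V\in G(d,k):\hd P_V(X)<u\},
\]
where $X$ runs over the Borel subsets of $\R^d$ with $\fs X\geq s$.

\begin{thm}\label{thm:sharp}
Let $\theta,s,u,D,j$ be as in Theorem~\ref{thm:main}, suppose that $\theta\leq1/(j+1)$, and put $t=k(d-k-j)+j-D$. Then
\[
t-1\leq\mathcal T(\theta,s,u)\leq t.
\]
If $u\geq2$, then $\mathcal T(\theta,s,u)\geq t-\theta$. If in addition $1/\theta$ is an integer, then
\[
\mathcal T(\theta,s,u)=k(d-k-j)+j-D.
\]
\end{thm}

The condition on $\theta$ holds for every $D\in[0,d-k)$ as soon as $\theta\leq1/(d-k+1)$.

Our examples are built by multiplying periodic functions at widely separated scales, following Kaufman \cite{Kau81}. For a smooth $\Z^b$-periodic function $F$, put
\[
\|F\|_{s,\theta}=\Big(\sum_{\xi\in\Z^b}|\widehat F(\xi)|^{2/\theta}(1+|\xi|)^{s/\theta-b}\Big)^{\theta/2},
\qquad
\|F\|_{s,0}=\sup_\xi|\widehat F(\xi)|(1+|\xi|)^{s/2}.
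\]

\begin{lma}\label{lma:glue}
Let $F_m\geq0$ be smooth and $\Z^b$-periodic. Suppose that $\|F_m-1\|_{s,\theta}\to0$ for each $(s,\theta)$ in a non-empty countable set $\mathcal P\subseteq(0,\infty)\times[0,1]$. Then there is $\mu\in\M([0,1]^b)$ such that $\J_{s,\theta}(\mu)<\infty$ for all $(s,\theta)\in\mathcal P$, and $\spt\mu\subseteq\spt F_m$ along a subsequence.
\end{lma}
\begin{proof}
Define the same norms on $C_c^\infty(\R^b)$, with an integral in place of the sum. For $G\in C_c^\infty(\R^b)$ we have $\widehat{GF}=\sum_\zeta\widehat F(\zeta)\widehat G(\cdot-\zeta)$. H\"older's inequality and the rapid decay of $\widehat G$ give
\[
\|GF\|_{s,\theta}+\Big|\int GF\Big|\lesssim_{G,s,\theta}\|F\|_{s,\theta}.
\]
Let $G_0$ be a smooth probability density supported in $[0,1]^b$. Put $G_i=G_{i-1}F_{m_i}$, with $m_i>m_{i-1}$ so large that the integral of $G_i-G_{i-1}$ and its norms for the first $i$ members of $\mathcal P$ are all at most $4^{-i}$ in absolute value. Any weak limit point of $(G_i)$ is non-zero and has the required support. It has finite energies by Fatou's lemma.
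\end{proof}

Lattices have many small projections, as in the examples of Kaufman and Mattila \cite{KM75}, but they have no Fourier decay. We superimpose many randomly dilated and translated copies of one lattice. This preserves the rational directions and spreads out the Fourier transform.

\begin{prop}\label{prop:lattice}
Let $r,b\geq2$ be integers, $2\leq s\leq b$ and $0<\beta<1$. There are a compact set $X\subseteq\R^b$ with $\fd^{1/r}X\geq s$ and an analytic set $\mathcal C\subseteq\R^b\setminus\{0\}$, invariant under non-zero scalars, such that $\hd\mathcal C\geq1+\beta$ and
\[
\hd P_{v^\perp}(X)\leq s-\frac{1-\beta}r\qquad\text{for all }v\in\mathcal C.
\]
\end{prop}
\begin{proof}
It suffices to treat $b\geq r$. Indeed, if $b<r$ we make the construction in $\R^r$ and project $X$ and $\mathcal C$ onto a generic $W\in G(r,b)$. The two lower bounds survive by \eqref{eq:generic} and (F2). The projection of $P_W(X)$ along $P_W(v)\neq0$ is a linear image of $P_{v^\perp}(X)$, so the upper bound survives too.

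\textbf{The building block:} Let $H$ be a large integer, and put
\[
R=H^r,\qquad Y=\lceil R^{s-1}\rceil\geq R.
\]
Let $\gamma$ be the uniform probability measure on $\Gamma=H^{-1}\{1,\dots,H\}^r\subseteq\R^r\subseteq\R^b$. Choose $\tau_i\in[1,2]$ and $w_i\in[0,1]^b$, for $1\leq i\leq Y$, independently and uniformly. Average the images of $\gamma$ under the maps $x\mapsto w_i+\tau_ix$. Convolve the result with $R^b\psi(R\,\cdot)$, where $\psi$ is a smooth probability density on the unit ball, and periodise. This gives $F\geq0$ with $\widehat F(0)=1$ and
\[
\widehat F(\xi)=\widehat\psi(\xi/R)\,\frac1Y\sum_ie(-\xi\cdot w_i)\,\widehat\gamma(\tau_i\xi).
\]

We have $|\widehat\gamma(\xi)|^2=\sum_xc_xe(\xi\cdot x/H)$, where $x\in\Z^r$, $|x|\leq rH$ and $0\leq c_x\leq1/R$. Majorising $1_{[1,2]}$ by an integrable function with Fourier support in $[-1,1]$, we find
\[
h(\xi):=\E|\widehat\gamma(\tau_1\xi)|^2\lesssim\frac{N(\xi)}R,
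\]
where
\[
N(\xi)=\#\{x\in\Z^r:|x|\leq rH,\ |\xi\cdot x|\leq H\}.
\]
For $\xi\in\Z^b\setminus\{0\}$ the summands in $\widehat F(\xi)$ are independent, centred and bounded by $1$. By Rosenthal's inequality, the $2r$th moment of their sum is $\lesssim(Yh)^r+Yh$. Since $YN(\xi)/R\geq1$ and $YR\geq R^s$, it follows that
\begin{equation}\label{eq:ros}
\E|\widehat F(\xi)|^{2r}\lesssim|\widehat\psi(\xi/R)|^{2r}R^{-sr}N(\xi)^r.
\end{equation}

\textbf{The Fourier spectrum:} If $N(\xi)>1$, the points it counts span a rational subspace $E$ of some dimension $i\geq1$. By (F4), with $\Lambda=E\cap\Z^r$,
\[
N(\xi)\lesssim\frac{H^i}{(1+|P_E\xi|)\det\Lambda},
\]
and in particular $\det\Lambda\lesssim R$. By (F4) again, the sum of $(\det\Lambda)^{-r}$ over all such lattices is $\lesssim\log R$. For $\rho\geq1$, the mean of $(1+|P_E\xi|)^{-r}$ over integer points with $|\xi|\leq\rho$ is $\lesssim\rho^{-i}\log2\rho$. As $H^{ir}=R^i$, we conclude that
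\[
\rho^{-b}\sum_{|\xi|\leq\rho}N(\xi)^r\lesssim(1+R/\rho)^r\log R\,\log2\rho.
\]
Inserting this in \eqref{eq:ros} and summing over dyadic $\rho$ gives
\[
\E\|F-1\|_{s',1/r}^{2r}\lesssim R^{(s'-s)r}\log^2R,
\]
uniformly for $s'\in[3/2,s]$. Taking $s'=s-(\log R)^{-1/2}$, we can select $F=F_H$ so that $\|F_H-1\|_{s'',1/r}\to0$ for every fixed $s''<s$. Lemma~\ref{lma:glue} gives a compact set $X\subseteq[0,1]^b$ with $\fd^{1/r}X\geq s$, which lies in $\spt F_H$ for all $H$ in an infinite set $\mathcal I$.

\textbf{The exceptional directions:} Let $\mathcal Z$ be the set of $z\in[0,1]^{r-1}$ such that, for infinitely many $H\in\mathcal I$,
\begin{equation}\label{eq:approx}
|z-p/Q|\leq1/R\qquad\text{for some }p\in\Z^{r-1}\text{ and some integer }1\leq Q\leq H^\beta.
\end{equation}
By Dirichlet's theorem, every $z$ satisfies $|z-p/Q|\lesssim Q^{-1}H^{-\beta/(r-1)}$ for some $Q\leq H^\beta$. The points for which this holds with $Q\leq H^\beta/\log H$ have measure $\lesssim1/\log H$. All other points are within $O(R^{-\beta/(r-1)}\log H)$ of an admissible $p/Q$. So (F3) applies with every exponent less than $\beta$, and $\hd\mathcal Z\geq\beta$.

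Let $\mathcal C$ consist of the non-zero multiples of the vectors $v=(1,z,0)$ with $z\in\mathcal Z$. Suppose that \eqref{eq:approx} holds, and put $x=(Q,p)/H$. There are $\lesssim H^{r-1+\beta}$ points $y\in\Gamma$ with $y-x\notin\Gamma$. Every point of $\Gamma$ has the form $y+ix$, with $y$ one of these points and $0\leq i\leq H/Q$. Moreover $|P_{v^\perp}(ix)|\leq1/R$. Hence $P_{v^\perp}(X)$ is covered by
\[
\lesssim YH^{r-1+\beta}\lesssim R^{s-(1-\beta)/r}
\]
balls of radius $1/R$. This holds for arbitrarily large $R$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Theorem~\ref{thm:main}. Since $j>D$, there is $u'\in(0,u)$ with $u'+j\theta\geq s$. Let $X_0\subseteq\R^{d-j}$ be a Salem set of dimension $u'$, and let $X=X_0\times[0,1]^j$. By \eqref{eq:product}, $\fs X\geq s$. Every $k$-plane in $\R^{d-j}$ is exceptional, so
\begin{equation}\label{eq:salem}
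\mathcal T(\theta,s,u)\geq k(d-k-j)\geq t-1.
\end{equation}

Now let $u\geq2$, $r=\lceil1/\theta\rceil$ and $\Delta=D-j+1\in[0,1)$. Both remaining claims follow from
\[
\mathcal T(\theta,s,u)\geq k(d-k-j)+1-r\theta\Delta=t-(r\theta-1)\Delta.
\]
By \eqref{eq:salem}, in proving this we may assume that $r\theta\Delta<1$. Let $0<\beta<1-r\theta\Delta$, $b=d-j+1$ and $s_0=u+\theta\Delta\in[2,b]$. Proposition~\ref{prop:lattice} gives $X_0$ and $\mathcal C$ in $\R^b$ with $\fs X_0\geq s_0$ and $\hd P_{v^\perp}(X_0)<u$ for all $v\in\mathcal C$. By \eqref{eq:product}, the set $X=X_0\times[0,1]^{j-1}$ has $\fs X\geq s$. Every $k$-plane in $\R^b$ which is orthogonal to some $v\in\mathcal C$ is exceptional for $X$.

It remains to bound the dimension of this family of planes from below. After permuting coordinates, the set
\[
E=\{(z_1,z_2)\in\R^k\times\R^{b-k-1}:(z_1,z_2,1)\in\mathcal C\}
\]
has dimension at least $\beta$. Use the chart $(B,c)\in\R^{k\times(b-k-1)}\times\R^k$ of $G(b,k)$ in which
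\[
V^\perp=\{(Bx+\tau c,x,\tau):x\in\R^{b-k-1},\ \tau\in\R\}.
\]
Then $V$ is exceptional whenever $c=z_1-Bz_2$ for some $(z_1,z_2)\in E$. By (F2), for almost every $B$ these $c$ form a set of dimension at least $\beta$. Hence the family has dimension at least $k(b-k-1)+\beta=k(d-k-j)+\beta$.
\end{proof}

The last term in \eqref{eq:main}, which appears for $\theta>1/(j+1)$, cannot be removed. Suppose that $u>k-1$ and that $i=\lfloor D+(k-1)/\theta\rfloor+1$ is less than $d$. Take a Salem set $X_0\subseteq\R^{d-i}$ of dimension slightly below $u-k+1$. Then $X=X_0\times[0,1]^i$ has $\fs X\geq s$, and every $V$ meeting $\R^{d-i}$ non-trivially is exceptional. These planes have codimension $i-k+1$. So \eqref{eq:main} is within $1$ of the optimal bound in this case as well.

\begin{ques}\label{ques}
Does the equality in Theorem~\ref{thm:sharp} persist when $1/\theta$ is not an integer? What is $\mathcal T(\theta,s,u)$ for $u<2$, and in particular in the plane?
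\end{ques}

\section{Applications}

\subsection{Projections with empty interior}
Taking $p=1$ in Proposition~\ref{prop:fourier} strengthens \cite[Corollary~6.8]{FdO24} for every $k\geq2$. For the case $\theta=1$, see also \cite{HLS26}.

\begin{cor}
Let $X\subseteq\R^d$ be a Borel set and $\theta\in(0,1]$, and suppose that $D=(\fs X-2k)/\theta$ lies in $(0,d-k]$. Then the set of $V\in G(d,k)$ for which $P_V(X)$ has empty interior has Hausdorff dimension at most
\[
k(d-k)-D-(k-1)\min\{\lceil D\rceil,\ 2/\theta-1\}.
\]
\end{cor}
\begin{proof}
If $\mu\in\M(X)$ and $\int_V|\widehat\mu|<\infty$, then $\mu_V$ has a continuous density, so $P_V(X)$ has non-empty interior. Apply Proposition~\ref{prop:fourier} with $p=1$, $q=2/\theta$, $u=k$, $\ell=k-1$ and $D'\in(\lceil D\rceil-1,D)$, and let $D'\to D$.
\end{proof}

\subsection{Continuity at the Fourier dimension}
Put
\[
\mathcal D_X(u)=\hd\{V\in G(d,k):\hd P_V(X)<u\}.
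\]
If $\fd X<k$, this non-decreasing function vanishes for $u\leq\fd X$, but it may jump immediately afterwards. By \cite[Proposition~6.9]{FdO24}, there is no jump if the lower right derivative of $\fs X$ at $\theta=0$ is at least $k(d-k)$. In \cite[Question~6.10]{FdO24} it is asked whether any positive derivative is enough and, if not, which lower bounds are. The following theorem gives the answer.

\begin{thm}\label{thm:cont}
Let $1\leq k<d$.
\begin{enumerate}
\item[(a)] If $X\subseteq\R^d$ is a Borel set with $\fd X<k$ and
\[
\limsup_{\theta\to0}\frac{\fs X-\fd X}\theta\geq d-k,
\]
then $\mathcal D_X$ is continuous at $\fd X$.
\item[(b)] For every $\eps\in(0,1)$ there is a compact set $X\subseteq\R^d$ with $0<\fd X<k$ and
\[
\liminf_{\theta\to0}\frac{\fs X-\fd X}\theta\geq d-k-\eps
\]
for which $\mathcal D_X$ is discontinuous at $\fd X$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), let $\eps\in(0,1)$. There are $\theta\leq1/(n+1)$ and $u\in(\fd X,k)$ with $\fs X\geq u+(n-\eps)\theta$. Theorem~\ref{thm:main}, with $D=n-\eps$ and $j=n$, gives $\mathcal D_X(u)\leq\eps$.

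For (b), take $X_0$ and $u$ from Proposition~\ref{prop:quadratic} below, and let $X=X_0\times[0,1]^{n-1}$. By \eqref{eq:product}, $\fs X\geq u+(n-\eps)\theta$ for all small $\theta\geq0$. The planes $V\subseteq\R^{k+1}$ with $\hd P_V(X)\leq u$ form a set of positive dimension. Since $u<k$, this forces $\fd X=u$, and $\mathcal D_X$ jumps at $u$.
\end{proof}

\section{An example with quadratic phases}\label{sec:example}

Lattices do not give Theorem~\ref{thm:cont}(b), because their rational directions of small height have unusually small projections and so lower the Fourier dimension. We need many directions which are all equally bad. To get them we impose conditions on $(v\cdot x)^2$ modulo one. A bounded number of quadratic conditions then controls polynomially many directions $v$, while creating only small Fourier coefficients. The same principle underlies the Fourier uniform sets with quadratic structure in \cite{Gow01}. We index the directions by rational points of a sphere, which will ensure that no direction is favoured.

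\begin{prop}\label{prop:quadratic}
Let $k\geq1$ and $\eps\in(0,1)$. There are $u\in(0,k)$, $\theta_0>0$ and a compact set $X\subseteq\R^{k+1}$ such that $\fs X\geq u+(1-\eps)\theta$ for $0\leq\theta\leq\theta_0$, and
\[
\hd\{V\in G(k+1,k):\hd P_V(X)\leq u\}>0.
\]
\end{prop}
\begin{proof}
In this proof the exponent $C$ is an absolute constant which may change from line to line, and $B$ is arbitrarily large. Fix an integer $a$, large in terms of $\eps$. For large integers $m$ put
\[
R=m^a,\qquad T=R/m^2,\qquad u=k-\frac1a,\qquad\theta_0=\frac1{2a}.
\]

\textbf{A lattice of quadratic forms:} Let $\mathcal W$ be the $20$-dimensional space of real symmetric matrices $(A_{ii'})_{0\leq i,i'\leq5}$ with $A_{00}=A_{11}+\dots+A_{55}$. We give it the Frobenius inner product, with norm $|A|$, and consider the lattice
\[
\Lambda=\{A\in\mathcal W:A_{00}\in\Z\text{ and }m^2A\text{ has integer entries}\}.
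\]
For $v\in S^4$ let $A_v=(1,v)(1,v)^{\mathsf T}$, so that $|A_v|=2$. The equation defining $\mathcal W$ shows that every rank one element of $\Lambda$ has the form $\nu A_v$ with $\nu\in\Z\setminus\{0\}$ and $v\in S^4$. By the four-square theorem, for each $0\leq i\leq m$ there is $v^i\in S^4\cap m^{-1}\Z^5$ with first coordinate $i/m$. Then $A_{v^i}\in\Lambda$.

Let $\Omega_0:\R^6\to\R^2$ be the projection onto the first two coordinates. We claim that there is a $2\times6$ matrix $\Omega=\Omega_0+O(m^{-2})$ such that
\begin{equation}\label{eq:det}
|\det(\Omega A\Omega^{\mathsf T})|\geq m^{-C}\qquad\text{for all }A\in\Lambda\text{ with }\operatorname{rank}A\geq2,\ |A|\leq2m^2.
\end{equation}
There are $\lesssim m^{80}$ such $A$, and for each the determinant is a non-zero polynomial of degree $4$ in $\Omega$. Choose the entries of $\Omega-\Omega_0$ at random from $m^{-100}\{1,\dots,m^{98}\}$. By the Schwartz--Zippel lemma, each polynomial vanishes with probability at most $4m^{-98}$. So for some choice none vanishes. The values lie in $m^{-404}\Z$, which proves the claim.

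Put $n_v=\Omega(1,v)=(1,v_1)+O(m^{-2})$. Let $\mathcal R$ be the set of lines $\R n_v$ arising from elements $\nu A_v\in\Lambda$ with $0<|\nu A_v|\leq m^2$. Then $\#\mathcal R\leq m^C$. We have
\[
\det\big(\Omega(\nu A_v+\nu'A_{v'})\Omega^{\mathsf T}\big)=\nu\nu'\det(n_v,n_{v'})^2.
\]
So \eqref{eq:det} shows that distinct $v$ give lines at an angle of at least $m^{-C}$.

\textbf{The building block:} Let $\psi$ be a smooth probability density on the unit ball of $\mathcal W$, and set
\[
\Psi(\vartheta)=\sum_{A\in\Lambda}\widehat\psi(A/m)\,e(\langle A,\vartheta\rangle),\qquad\vartheta\in\mathcal W.
\]
By Poisson summation, $\Psi$ is non-negative and is supported within $1/m$ of the dual lattice $\Lambda^*$. For $x\in\R^2$, define $\Theta(x)\in\mathcal W$ by
\[
\langle A,\Theta(x)\rangle=T\,x^{\mathsf T}\Omega A\Omega^{\mathsf T}x\qquad(A\in\mathcal W).
\]
In particular $\langle A_v,\Theta(x)\rangle=T(n_v\cdot x)^2$.

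Let $\chi$ and $\chi'$ be smooth probability densities supported in $[2,3]\times[0,1]$ and $[0,1]^{k-1}$. Then $3/4\leq n_v\cdot x\leq5$ for all $v\in S^4$ and $x\in\spt\chi$. Let $\zeta\in C_c^\infty(\R^{k-1})$ be non-negative, with integer translates summing to $1$. Choose $\vartheta_\iota\in\mathcal W/\Lambda^*$ independently and uniformly, and put
\[
g(x,z)=\chi(x)\chi'(z)\sum_{\iota\in\Z^{k-1}}\zeta(mTz-\iota)\,\Psi(\Theta(x)+\vartheta_\iota).
\]
When $k=1$ there is no variable $z$, and the sum has one term.

Take independent copies $g_1,\dots,g_{m^k}$ of $g$ and independent uniform points $w_i\in[0,1]^{k+1}$. Let $F$ be the periodisation of $m\sum_ig_i(m(\cdot-w_i))$, so that
\[
\widehat F(\xi)=m^{-k}\sum_ie(-\xi\cdot w_i)\,\widehat g_i(\xi/m).
\]
The function $F$ is a sum of $O(P)$ non-zero pieces indexed by $(i,\iota)$, where
\[
P=m^k(mT)^{k-1}\geq m,\qquad PT=R^u.
\]

\textbf{Fourier coefficients:} Write $\widehat F=S_0+S_1$, where $S_0$ comes from the term $A=0$ of $\Psi$. Then
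\[
S_0(\xi)=\widehat{\chi\otimes\chi'}(\xi/m)\,m^{-k}\sum_ie(-\xi\cdot w_i).
\]
Thus $S_0(0)=1$. By Hoeffding's inequality, with probability tending to $1$,
\begin{equation}\label{eq:S0}
|S_0(\xi)|\lesssim m^{-k/2}(1+|\xi|/m)^{-B}\log R\qquad(0<|\xi|\leq R^2).
\end{equation}

Put $\eta=(\xi_1,\xi_2)/m$. Conditionally on the $w_i$, the sum $S_1(\xi)$ is a linear combination, with coefficients $O(1/P)$, of $O(P)$ independent copies of the centred random variable
\[
Y_\eta=\sum_{A\in\Lambda\setminus\{0\}}\widehat\psi(A/m)\,I_A(\eta)\,e(\langle A,\vartheta\rangle),
\]
where
\[
I_A(\eta)=\int\chi(x)\,e(\langle A,\Theta(x)\rangle-\eta\cdot x)\,dx.
\]
The terms with $|A|>m^2$ contribute $O(1/T)$, by the decay of $\widehat\psi$. Among the others, those of rank at least $2$ satisfy
\[
|I_A(\eta)|\lesssim\|\widehat\chi\|_1\,|\det(T\Omega A\Omega^{\mathsf T})|^{-1/2}\lesssim m^C/T.
\]
Here we used \eqref{eq:det} and the formula for the Fourier transform of an imaginary Gaussian.

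For $A=\nu A_v$ the phase is $\nu T(n_v\cdot x)^2-\eta\cdot x$. Integrating by parts perpendicular to $n_v$, and using van der Corput's lemma along $n_v$, gives
\[
|I_A(\eta)|\lesssim(|\nu|T)^{-1/2}\big(1+\dist(\eta,\R n_v)\big)^{-B}.
\]
If $|\eta|\leq T/2$, the derivative of the phase along $n_v$ has size $\gtrsim|\nu|T$ on $\spt\chi$, and then $|I_A(\eta)|\lesssim1/T$.

Call $\xi$ \emph{resonant} if $|\eta|>T/2$ and $\eta$ is within $m$ of a line in $\mathcal R$. Since $a$ is large, this line is unique, and so is the corresponding $v$. For non-resonant $\xi$ the estimates above give $|Y_\eta|\lesssim m^C/T$. For resonant $\xi$, summing over $\nu$ gives
\[
|Y_\eta|\lesssim(m/T)^{1/2},\qquad\E|Y_\eta|^2\lesssim T^{-1}\log m.
\]
We apply Bernstein's inequality and a union bound, recalling that $P\geq m$ and $PT=R^u$. With probability tending to $1$, for all $|\xi|\leq R^2$,
\begin{equation}\label{eq:S1}
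|S_1(\xi)|\lesssim
\begin{cases}
R^{-u/2}\log R&\text{if $\xi$ is resonant},\\
R^{-u/2-1/4}&\text{otherwise}.
\end{cases}
\end{equation}
Fix $F=F_m$ satisfying \eqref{eq:S0} and \eqref{eq:S1}.

\textbf{The Fourier spectrum:} The derivatives of $F$ of order $B$ are $\lesssim_Bm^{C+k}R^B$. So, for any fixed $\kappa\in(0,1)$, the frequencies $|\xi|>R^{1+\kappa}$ contribute $o(1)$ to each norm $\|F-1\|_{s,\theta}$. Taking $\kappa$ small, \eqref{eq:S0} and \eqref{eq:S1} show that $\|F_m-1\|_{s,0}\to0$ for every $s<u$.

Now let $s=u+(1-\eps)\theta_0$, so that $s<k$ and $s/\theta_0\geq k+1$. There are $\lesssim m^CR^{(1+\kappa)k}$ resonant frequencies with $|\xi|\leq R^{1+\kappa}$. Up to powers of $\log R$, the contributions to $\|F-1\|_{s,\theta_0}^{2/\theta_0}$ from $S_0$, the non-resonant part of $S_1$ and the resonant part of $S_1$ are at most
\[
m^{(s-k)/\theta_0},\qquad R^{((1+\kappa)s-u-1/2)/\theta_0},\qquad m^CR^{-\eps+\kappa s/\theta_0},
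\]
respectively. All three are negative powers of $m$ if $a>C/\eps$ and $\kappa$ is small.

By Lemma~\ref{lma:glue}, there is $\mu\in\M([0,1]^{k+1})$ with $\fd\mu\geq u$ and $\fd^{\theta_0}\mu\geq s$, whose support $X$ lies in $\spt F_m$ for all $m$ in an infinite set $\mathcal I$. Concavity gives the required bound for $0\leq\theta\leq\theta_0$.

\textbf{The exceptional planes:} Let $m\in\mathcal I$ and $v=v^i$. Since $A_v\in\Lambda$, on the support of the $\iota$th term of $g$ we have
\[
\dist\big(T(n_v\cdot x)^2+\langle A_v,\vartheta_\iota\rangle,\Z\big)\leq2/m.
\]
Thus $n_v\cdot x$ lies in one of $O(T)$ intervals of length $1/(mT)$, and $z$ lies in a cube of side $O(1/(mT))$. In passing from $g$ to $F$ these lengths are divided by $m$, and become $O(1/R)$.

Let $c_i=i/m+O(m^{-2})$ be the slope of $n_{v^i}$, and put $\pi_c(x,z)=(x_1+cx_2,z)$. Summing over the pieces of $F$, we see that if $|c-c_i|\leq1/R$, then $\pi_c(X)$ is covered by $O(PT)=O(R^u)$ balls of radius $1/R$. Hence $\hd\pi_c(X)\leq u$ for every $c$ which is within $1/R$ of some $c_i$ for infinitely many $m\in\mathcal I$.

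The intervals of radius $1/m=R^{-1/a}$ about the $c_i$ cover $[0,1]$. By (F3), these values of $c$ therefore form a set of dimension at least $1/a$. Finally, up to a linear isomorphism, $\pi_c$ is the orthogonal projection onto $\R(1,c)\times\R^{k-1}$.
\end{proof}

\begin{thebibliography}{CCL+24}

\bibitem[BV06]{BV06} V. Beresnevich and S. Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem[Bli21]{Bli21} H. F. Blichfeldt. Notes on geometry of numbers. \emph{Bull. Amer. Math. Soc.} 27 (1921).

\bibitem[CCL+24]{CCL+24} P. Cholak, M. Cs\"ornyei, N. Lutz, P. Lutz, E. Mayordomo and D. M. Stull. Bounding the dimension of exceptional sets for orthogonal projections. arXiv:2411.04959.

\bibitem[Fra22]{Fra22} J. M. Fraser. The Fourier spectrum and sumset type problems. \emph{Math. Ann.} 390 (2024), 3891--3930.

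\bibitem[FdO24]{FdO24} J. M. Fraser and A. E. de Orellana. A Fourier analytic approach to exceptional set estimates for orthogonal projections. arXiv:2404.11179.

\bibitem[FR25]{FR25} J. M. Fraser and F. Rakhmonov. Exceptional projections in finite fields: Fourier analytic bounds and incidence geometry. arXiv:2503.15072.

\bibitem[Gan23a]{Gan23a} S. Gan. Exceptional set estimate through Brascamp--Lieb inequality. arXiv:2308.07675.

\bibitem[Gan23b]{Gan23b} S. Gan. Hausdorff dimension of unions of $k$-planes. arXiv:2305.14544.

\bibitem[Gan24]{Gan24} S. Gan. Furstenberg set problem and exceptional set estimate in prime fields: dimension two implies higher dimensions. arXiv:2409.11637.

\bibitem[Gow01]{Gow01} W. T. Gowers. A new proof of Szemer\'edi's theorem. \emph{Geom. Funct. Anal.} 11 (2001), 465--588.

\bibitem[HLS26]{HLS26} G.-D. Hong, C.-W. Liang and C.-Y. Shen. The Peres--Schlag projection problem and Kakeya maximal estimates. arXiv:2612.38571.

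\bibitem[Kah85]{Kah85} J.-P. Kahane. \emph{Some random series of functions}, 2nd ed. Cambridge University Press, 1985.

\bibitem[Kau81]{Kau81} R. Kaufman. On the theorem of Jarn\'ik and Besicovitch. \emph{Acta Arith.} 39 (1981), 265--267.

\bibitem[KM75]{KM75} R. Kaufman and P. Mattila. Hausdorff dimension and exceptional sets of linear transformations. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 1 (1975), 387--392.

\bibitem[Mat95]{Mat95} P. Mattila. \emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem[PS00]{PS00} Y. Peres and W. Schlag. Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions. \emph{Duke Math. J.} 102 (2000), 193--251.

\bibitem[RW23]{RW23} K. Ren and H. Wang. Furstenberg sets estimate in the plane. arXiv:2308.08819.

\bibitem[Sch68]{Sch68} W. M. Schmidt. Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height. \emph{Duke Math. J.} 35 (1968), 327--339.

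\bibitem[Zah22]{Zah22} J. Zahl. Unions of lines in $\R^n$. arXiv:2208.02913.

\end{thebibliography}

\end{document}
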